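# The gluon-ghost operator in $SU(N)$ Yang-Mills theory with $U(N-1)$ stability group beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal option of the reformulated $SU(N)$ Yang-Mills theory leaves a non-Abelian $U(N-1)$ subgroup unfixed. Its renormalization, and that of its dimension-two gluon-ghost operator, have so far been known at one loop. We prove that the theory is renormalizable and the operator multiplicatively renormalizable to all orders. We then calculate, for every $N$, the two-loop anomalous dimensions of the operator and of the gauge parameter, together with the two-loop vacuum divergence. These give in closed form the coefficient that was missing from the one-loop effective potential of the local composite operator (LCO) formalism. Finally, we show that at large $N$ the LCO equation is solved to all loop orders by $\zeta=2(N-1)\xi/(Ng^2)$.

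## 1. Dual superconductivity and the minimal option

In the dual superconductor picture of confinement [1], the gluons of a subgroup $H$ of the gauge group govern long distances, and the other gluons are expected to become massive. The reformulation of Ref. [2] describes this through a decomposition $\mathcal A_\mu=X_\mu+V_\mu$ into a coset field and a residual field. The maximal option $H=U(1)^{N-1}$ leads to the maximal Abelian gauge (MAG), while the minimal option has $H=U(N-1)$. In both, the coset mass might originate from a condensate of the gluon-ghost operator proposed in Ref. [3].

The two options are not equally well understood. For the MAG, Dudal et al. [4] proved all-order renormalizability and constructed the one-loop LCO potential [5] for $SU(2)$, and Gracey [6] obtained the three-loop renormalization group (RG) functions. For the minimal option, Warschinke, Matsudo, Nishino, Shinohara and Kondo [7] obtained the RG functions and multiplicative renormalizability at one loop. Their potential contains a coefficient $\zeta_1$ that requires two-loop input and was left undetermined. The same partial gauge fixing is studied under the name of equivariant gauge fixing [8, 9], with running couplings again known at one loop. We know of no higher-order result for non-Abelian $H$.

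Here we obtain three such results: the all-order renormalization (2.6), the two-loop functions (3.13) with the resulting $\zeta_1$ in (4.4), and the all-order large-$N$ solution (4.9). For $N=2$ the two options coincide, so the finite-$N$ results are new for $N\ge3$.

We work in Euclidean space with $D=4-2\epsilon$ and use the $\overline{\rm MS}$ scheme. The $d=2(N-1)$ coset directions are labelled $a,b,\dots$, and the residual ones $A=(j,\gamma)$ for $SU(N-1)\times U(1)$. Let $I_{ab}\propto f^{\gamma ab}$ be the complex structure, with $I^2=-1$. Then

$$R_{abcd}\equiv f^{Aab}f^{Acd}=\tfrac14\left(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}+I_{ac}I_{bd}-I_{ad}I_{bc}+2I_{ab}I_{cd}\right),\tag{1.1}$$

$$R_{acbc}=\tfrac N2\,\delta_{ab},\qquad R_{aefg}R_{befg}=\rho\,\delta_{ab},\qquad \rho=N .$$

With $\nabla_\mu$ the covariant derivative of $V_\mu$, the theory of Ref. [7] reads

$$\begin{aligned}\mathcal L={}&\tfrac14F_{\mu\nu}^2+\frac{(\nabla\!\cdot\! X)^2}{2\xi}+\nabla_\mu\bar\omega\cdot\nabla_\mu\omega-g^2R_{abcd}\,\bar\omega^a\omega^cX^b_\mu X^d_\mu\\&+\frac{\xi g^2}{4}R_{abcd}\,\bar\omega^a\bar\omega^b\omega^c\omega^d+\mathcal L^{RES}+J\mathcal O-\tfrac12\zeta J^2,\end{aligned}\tag{1.2}$$

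$$\mathcal O=\tfrac12X_\mu\cdot X_\mu+\xi\,\bar\omega\cdot\omega .$$

The term $\mathcal L^{RES}$ fixes $U(1)$ and $SU(N-1)$ in Lorenz gauges with parameters $\alpha$ and $\lambda$ and ghosts $C,\bar C$. A constant source gives masses $m^2=J$ to $X$ and $M^2=\xi J$ to $\omega$. We define

$$t=\frac{g^2N}{(4\pi)^2},\qquad \gamma_\xi=\mu\frac{d\ln\xi}{d\mu},\qquad \gamma_{\mathcal O}=-\mu\frac{d\ln J}{d\mu},\qquad \mu\frac{d(\zeta J^2)}{d\mu}=-\delta\,J^2,$$

and recall that $\beta_{g^2}/g^2=-\frac{22}3t-\frac{68}3t^2+\dots$

## 2. Renormalizability of the theory

We use algebraic renormalization [10], with $\alpha$ and $\lambda$ arbitrary. The Abelian proof [4] relies on a local ghost equation for every residual generator, which fails for $SU(N-1)$. We replace it by a bound on a suitable weight.

In this section $g$ is absorbed into the fields. The BRST transformations are

$$sX=\nabla\omega+[X,C],\quad sV=\nabla C+[X,\omega],\quad s\omega=-[C,\omega],\quad sC=-\tfrac12[C,C]-\tfrac12[\omega,\omega],$$

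together with the doublets $s\bar\omega=\mathcal N$ and $s\eta=J$. Put $\mathcal B=\mathcal N+[C,\bar\omega]$, and introduce sources $\Phi^*$ for $\Phi=X,V,\omega,C,\bar\omega$:

$$\Sigma=\int\Big(\frac{F^2}{4g^2}-\frac\zeta2J^2+\sum_\Phi\Phi^*\!\cdot s\Phi\Big)+s\Psi+S^{RES},$$

$$\Psi=\frac1{g^2}\int\Big[\bar\omega\cdot\Big(\nabla\!\cdot\! X-\frac\xi2\mathcal B\Big)+\eta\Big(\frac12X^2+\kappa\,\xi\,\bar\omega\cdot\omega\Big)\Big].\tag{2.1}$$

Our theory has $\kappa=1$. Eliminating $\mathcal N$ replaces the terms that contain it by

$$\frac{(\nabla\!\cdot\!X-\kappa\xi\eta\omega+g^2\bar\omega^*)^2}{2\xi g^2}-\bar\omega^*\!\cdot[C,\bar\omega],$$

and reproduces (1.2) at $\eta=\Phi^*=0$.

Dimensional regularization preserves the Slavnov-Taylor identity, global $U(N-1)$, parity, charge conjugation and ghost number. There are four further constraints.

1. The residual gauge conditions and antighost equations are linear. Counterterms therefore do not contain the residual multiplier fields, and they contain $\bar C$ only through a shift of $V^*$ by $\partial\bar C$.

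2. The derivative $\delta\Sigma/\delta C^\gamma$ is linear in the quantum fields, so no counterterm contains $C^\gamma$.

3. Direct differentiation gives
$$\int\frac{\delta\Sigma}{\delta\eta}=\int\Big[\frac{1-\kappa}{g^2}\,\omega\cdot\nabla\!\cdot\!X-\kappa\,\bar\omega^*\!\cdot\omega\Big].\tag{2.2}$$
At $\kappa=1$ this is linear and is not renormalized.

4. Assign the weight $\nu=1$ to $C$, $\nu=-2$ to $C^*$, $\nu=-1$ to $\bar C$ and the other $\Phi^*$, and $\nu=0$ to everything else. All propagators conserve $\nu$, and all vertices have $\nu\le0$. Hence all counterterms have $\nu\le0$.

Let $\mathcal S$ be the linearized Slavnov-Taylor operator. At each order, the counterterm has the form $k_0\int F^2+\mathcal S\Delta$. This is the local BRST cohomology of $SU(N)$ Yang-Mills theory in ghost number zero and dimension four [11]. That cohomology is unchanged by adding doublets, by the canonical transformation generated by $\Psi$, and by eliminating $\mathcal N$.

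Give $C,\omega$ dimension zero and $\bar\omega,\bar\omega^*,\eta,J$ dimension two. The invariant monomials available to $\Delta$, which has ghost number $-1$, are

$$\begin{array}{ll}\nu=-1:&\Phi^*\!\cdot\Phi,\\ \nu=0:&\bar\omega\cdot\partial X,\quad\bar\omega\cdot[V,X],\quad\eta X^2,\quad\eta V^2,\quad\eta\,\bar\omega\cdot\omega,\quad\eta J,\\ \nu=1:&C\cdot[\bar\omega,\bar\omega].\end{array}\tag{2.3}$$

Terms containing residual fields occur once for each factor of $H$. Terms with an extra $I_{ab}$ are odd under charge conjugation.

Write $\Delta=\Delta_{-1}+\Delta_0+\Delta_1$ according to weight. The operator $\mathcal S$ raises $\nu$ by at most one. On fields, its raising part is the BRST operator $s_H$ of the residual group. Its weight-preserving part $Q$ obeys $QC=0$ and $Q\bar\omega=\nabla\!\cdot\!X/\xi-\eta\omega$. Constraint 4 thus requires

$$s_H\Delta_1=0,\qquad s_H\Delta_0+Q\Delta_1=0.\tag{2.4}$$

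The first equation removes the $SU(N-1)$ term of $\Delta_1$, whose variation is proportional to $[C,C]\cdot[\bar\omega,\bar\omega]$. In the second equation, take $C$ constant and along $\gamma$. Then $s_H\Delta_0=0$, while the $U(1)$ term of $\Delta_1$ leaves $\int[\bar\omega,Q\bar\omega]^\gamma\ne0$. Hence $\Delta_1=0$, and $\Delta_0$ is invariant under local $H$ transformations:

$$\Delta=\int\Big[\sum_\Phi k_\Phi\,\Phi^*\!\cdot\Phi+k_1\,\bar\omega\cdot\nabla\!\cdot\!X+\eta\,(k_2X^2+k_3\,\bar\omega\cdot\omega+k_4J)\Big].\tag{2.5}$$

All these counterterms can be absorbed. The $k_\Phi$ correspond to rescalings $\Phi\to z_\Phi\Phi$ and $\Phi^*\to\Phi^*/z_\Phi$. The coefficients $k_0,\dots,k_4$ are absorbed successively by $g$, $\xi$, a common factor $Z_J$ for $(\eta,J)$, $\kappa$ and $\zeta$. Indeed, varying a parameter in $\Psi$ changes $\Sigma$ by $\mathcal S$ applied to the variation of $\Psi$, and the resulting linear system is triangular.

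It remains to impose constraints 2 and 3. Constraint 2 gives $z_{C^\gamma}=z_{V^\gamma}=1$. Evaluating (2.2) for the bare action and equating it to $-\int\bar\omega^*\!\cdot\omega$ gives

$$\kappa_{\rm bare}=1,\qquad Z_J=z_{\bar\omega}/z_\omega .$$

The bare action therefore retains its form, which closes the induction in the loop order. **The theory is renormalizable, and $\mathcal O$ is multiplicatively renormalizable, to all orders.**

The same equations determine $Z_J$ in a useful way. The unrenormalized source $C^{\gamma*}$ multiplies $z_\omega^2[\omega,\omega]^\gamma$, so it acts as a mass term $\frac12\tau I_{ab}\omega^a\omega^b$ of ghost number two. For canonically normalized ghosts, $Z_\omega=z_\omega z_{\bar\omega}/Z_g^2$ and $Z_\tau=z_\omega^2/Z_\omega$. Consequently,

$$\boxed{\;Z_JZ_\tau=Z_g^2,\qquad \gamma_{\mathcal O}=\gamma_\tau-\frac{\beta_{g^2}}{g^2},\qquad \gamma_\xi=\gamma_{\mathcal O}+\mu\frac{d\ln M^2}{d\mu},\;}\tag{2.6}$$

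where $\gamma_\tau=\mu\,d\ln\tau/d\mu$. The second relation is the counterpart of the MAG identity of Ref. [4].

Graphs without external residual ghosts cannot contain the mixed vertex $\bar C\,\partial[X,\omega]$. They are the graphs of an ordinary $H$ gauge theory with matter fields $X$ and $\omega$. The minimal renormalization of its gauge-invariant parameters does not depend on $\alpha$ or $\lambda$ [12], so we set $\alpha=\lambda=0$ from now on.

## 3. Two-loop renormalization group functions

By (2.6), only the ghost self-energy and the vacuum energy are needed. We use two standard properties of minimal subtraction [13]. First, an $L$-loop graph contributes $2L$ times the simple pole of its counterterm to the RG function. Second, suppose a graph consists of two parts with loops, joined at one vertex across which no Lorentz index is contracted. Its counterterm is then a product of two counterterms and has no simple pole. We call such graphs factorized.

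Loop integrals below include a factor $(4\pi)^2$, and two-loop terms in the ghost masses are quoted in units of $g^4/(4\pi)^4$.

### Graphs without coset gluons

The ghosts behave as $n=-2$ flavours of real scalars $\phi^{ai}$, with $\bar\omega^a\omega^c+\bar\omega^c\omega^a\to\phi^{ai}\phi^{ci}$. Define $P_{ab,cd}=R_{acbd}+R_{adbc}$. The $\phi\phi XX$ vertex is $-g^2\delta_{ij}\delta_{\mu\nu}P_{ab,cd}$, and the quartic vertex is

$$\Lambda=-\tfrac13\xi g^2\left(\delta_{ij}\delta_{kl}P_{ab,cd}+\delta_{ik}\delta_{jl}P_{ac,bd}+\delta_{il}\delta_{jk}P_{ad,bc}\right).$$

The mass matrix $\mathcal M$ is either $M^2$ times the identity, or $\tau I$ times an antisymmetric flavour matrix.

The general scalar mass beta function [14], specialized to an $H$-invariant $\mathcal M$, is $\Lambda\!\cdot\!\mathcal M-3Ng^2\mathcal M$ at one loop, where $(\Lambda\!\cdot\!\mathcal M)_{pq}=\Lambda_{pqrs}\mathcal M_{rs}$. At two loops it is

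$$\begin{aligned}&\tfrac16\Lambda_{prsv}\Lambda_{ursv}\mathcal M_{uq}-\Lambda_{pruv}\Lambda_{qsuv}\mathcal M_{rs}+4Ng^2\Lambda\!\cdot\!\mathcal M\\&+g^4\Big[-\tfrac{70}3\big(\tfrac{N^2}2-\rho\big)+\tfrac{11}6n\rho+\tfrac34N^2\Big]\mathcal M+g^4\Big[\tfrac52\Theta^{AB}\,{\rm tr}(\Theta^{AB}\mathcal M)+\tfrac12\Theta^{AB}\mathcal M\Theta^{AB}\Big].\end{aligned}\tag{3.1}$$

Here $\Theta^{AB}=\{f^A,f^B\}$ acts on coset indices. The combination $N^2/2-\rho$ is the adjoint Casimir of each factor of $H$, weighted by its Casimir on the coset.

From (1.1) one finds

$$P_{ae,gh}P_{be,gh}=3\rho\,\delta_{ab},\qquad P_{ae,gh}I_{ef}P_{bf,gh}=-\rho I_{ab},\qquad R_{aegh}I_{ef}R_{bfgh}=\rho I_{ab},$$

as well as $P_{ag,eh}=-\frac12P_{ae,gh}+\frac32R_{aegh}$ and $\Theta^{AB}\Theta^{AB}=N^2/2+\rho$. These identities give the contractions in (3.1):

| contraction, divided by $\mathcal M$ | $M^2$ | $\tau$ |
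|---|---|---|
| $\Lambda\cdot\mathcal M$ | $\xi Ng^2$ | $-\xi Ng^2$ |
| $\Lambda_{prsv}\Lambda_{ursv}\mathcal M_{uq}$ | $-3\xi^2\rho g^4$ | $-3\xi^2\rho g^4$ |
| $\Lambda_{pruv}\Lambda_{qsuv}\mathcal M_{rs}$ | $-3\xi^2\rho g^4$ | $\xi^2\rho g^4$ |
| $\Theta\,{\rm tr}(\Theta\mathcal M)$ | $-8\rho$ | $0$ |

The two-loop contributions to $\mu\,dM^2/d\mu$ and $\mu\,d\tau/d\mu$ are therefore

$$M^2\Big[N^2\big(4\xi-\tfrac{32}3\big)+\rho\big(\tfrac16+\tfrac52\xi^2\big)\Big],\qquad \tau\Big[-N^2\big(4\xi+\tfrac{32}3\big)+\rho\big(\tfrac{121}6-\tfrac32\xi^2\big)\Big].\tag{3.2}$$

### The coset gluon loop

In a background $V$, the kernel of $X$ is $\Delta_1+m^2-(\xi^{-1}-1)\nabla\nabla$. Here $\Delta_0=-\nabla^2$, $(\Delta_1)_{\mu\nu}=\Delta_0\delta_{\mu\nu}-2\mathcal F_{\mu\nu}$ and $\mathcal F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$. Following the method of Ref. [15], we use

$$\Delta_1\nabla=\nabla\Delta_0+j,\qquad j_\mu=-[\nabla_\nu,\mathcal F_{\nu\mu}].$$

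With $G_x=(\Delta_0+x^2)^{-1}$, the logarithm of the determinant becomes

$$\begin{aligned}&{\rm Tr}\ln(\Delta_1+m^2)-{\rm Tr}\ln(\Delta_0+m^2)+{\rm Tr}\ln(\Delta_0+M^2)\\&\quad+{\rm Tr}\ln\Big[1+\frac{G_M-G_m}{m^2}\Big(j\cdot\nabla+j^\dagger\frac1{\Delta_1+m^2}\,j\Big)\Big].\end{aligned}$$

Define the one-loop integrals

$$T_x=\int_p\frac1{p^2+x^2},\qquad\{B_{xy},\,b_{xy}\}=\int_p\frac{\{1,\;p_\perp^2/(D-1)\}}{(p^2+x^2)((p+k)^2+y^2)},$$

where $p_\perp$ is orthogonal to $k$. A real scalar loop gives

$$s_x=T_x-2b_{xx}=\frac{(D-2)T_x+(k^2/2+2x^2)B_{xx}}{D-1}.$$

Expanding the determinant to second order gives the transverse self-energy $g^2f^{Aab}f^{Bab}\,\Pi$ of $V$, with

$$\begin{aligned}\Pi={}&(D-1)s_m+s_M-4k^2B_{mm}+\frac{k^2}{m^2}(s_m-s_M)\\&+\frac{k^4}{m^2}(B_{mM}-B_{mm})-\frac{k^4}{2m^4}(b_{mm}-2b_{mM}+b_{MM}).\end{aligned}\tag{3.3}$$

### Vacuum energy and tadpoles

Two vacuum graphs contain $X$ but no ghost:

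$$\tfrac14g^2dN(D-1)\int_k\frac{\Pi}{k^2},\qquad \tfrac18g^2dN\,\frac{D-1}{D}\langle X^2\rangle^2,$$

where $\langle X^2\rangle=(D-1)T_m+\xi T_M$. They are evaluated with

$$\int_kB_{xy}=T_xT_y,\qquad\int_kk^2B_{xy}=-(x^2+y^2)T_xT_y,$$

$$\int_k\frac{B_{xx}}{k^2}=-\frac{(D-2)T_x^2}{2(D-3)x^2},\qquad\int_kk^2b_{xy}=\frac{x^2y^2T_xT_y}{D}.$$

The subdivergences are removed by multiplying $m^2$ and $M^2$ in the one-loop graph by $1+ty_m/2\epsilon$ and $1+ty_M/2\epsilon$, respectively. The sum is $dt/(64\pi^2)$ times

$$\frac{(D-1)y_mm^2T_m+y_MM^2T_M}{\epsilon}+c_1T_m^2-(D-1)T_mT_M+c_2T_M^2,\tag{3.4}$$

$$c_1=1+(D-1)\Big[\frac{D-5}2-\frac{D-2}{D-3}\Big]=-\frac{13}2-4\epsilon+\dots,$$

$$c_2=\frac12-\xi-\frac{D-2}{D-3}=-\frac32-\xi-2\epsilon+\dots$$

Insert $T_x=-x^2/\epsilon+\text{finite}$. The poles that multiply the finite parts must cancel, which fixes

$$y_m=-\tfrac{13}3-\xi,\qquad \xi y_M=-3-3\xi-2\xi^2 .$$

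Their difference $y_M-y_m=\frac43-\xi-\frac3\xi$ reproduces the one-loop $\gamma_\xi$ of Ref. [7]. The remaining simple pole of (3.4) is $-m^4(\frac{38}3+2\xi^2)/\epsilon$.

The same steps with $\Pi\to n\,s_M$ give the ghost graph, and the other vacuum graphs are factorized. The vacuum term $-\zeta J^2/2$ thus runs at the rate

$$\frac{d\,m^4}{32\pi^2}\,U+\frac{{\rm tr}\,\mathcal M^2}{32\pi^2}\,v,\qquad U=3+\xi^2+t\big(\tfrac{76}3+4\xi^2\big),\qquad v=1+4t,\tag{3.5}$$

with ${\rm tr}\,\mathcal M^2=-2dM^4$.

An $X$ tadpole on a ghost line is $-g^2N/d$ times the $m^2$ derivative of the corresponding vacuum graph. Differentiation commutes with subtraction, so these tadpoles contribute

$$\mu\frac{dM^2}{d\mu}\supset-t\,U\,m^2.\tag{3.6}$$

### The remaining ghost self-energy graphs

The graph in which $V$ joins the ghost line to an $X$ tadpole vanishes, because $P_{ab,cd}f^{Acd}=0$. Apart from factorized graphs, three are left:

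- The rainbow with $\Pi$ inserted. In Landau gauge it vanishes at zero external momentum.
- The seagull with $\Pi$ inserted. It contains no ghost line.
- The $XX\omega$ sunset. It contains $\Phi(k)=\int_p\Delta_{\mu\nu}(p)\Delta_{\mu\nu}(p+k)$, where $\Delta_{\mu\nu}$ is the $X$ propagator.

At large $k$, each one-loop function is the sum of a hard part and a soft part [16]. The hard parts are the Taylor series in the masses,

$$B_{xy}\to B_0\,\ell^{(D-3)/2},\qquad b_{xy}\to-\frac{k^2B_0}{4(D-1)}\,\ell^{(D-1)/2},$$

$$\ell=1+\frac{2(x^2+y^2)}{k^2}+\frac{(x^2-y^2)^2}{k^4},\qquad B_0=\frac{1+2\epsilon+\dots}{\epsilon}\Big(\frac{\mu^2}{k^2}\Big)^{\epsilon}.$$

The soft parts follow by giving one $X$ line zero momentum. With $\chi=1-\xi$, we obtain through order $m^2$

$$\begin{aligned}\Pi={}&k^2B_0\Big[-\frac72+\frac1{2(D-1)}-(D-4)\Big(\chi-\frac{\chi^2}8\Big)\Big]\\&+m^2B_0\Big[23-7D+\xi-\frac{(D-3)(D-6)}8\chi(16-6\chi+\chi^2)\Big]+\frac{D-7-\xi}{D}\langle X^2\rangle,\end{aligned}\tag{3.7}$$

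$$\begin{aligned}\Phi={}&B_0\Big[D-1+\xi^2+\frac{(D-1)(D-4)}4\chi^2\Big]\\&+\frac{2(D-3)m^2B_0}{k^2}\Big[D-1+\xi^3+\frac{(D-1)(D-6)}8\chi(1-\xi^2)\Big]+\frac{2(D-1+\xi)}{Dk^2}\langle X^2\rangle.\end{aligned}\tag{3.8}$$

In both expressions, the poles of order $m^2$ cancel between the hard and soft parts, as they must.

Four of the required divergences have the form $\int_kF(k)/k^4$. The soft part of $F$ is a correction to the $\phi\phi XX$ vertex times a tadpole. Once that vertex is subtracted, the finite part of the tadpole produces no pole, so $\langle X^2\rangle$ can be replaced by $-(3+\xi^2)m^2/\epsilon$. Including the counterterm of the inner loop, we then have

$$F=\frac1\epsilon\Big[(F_0+\epsilon F_1)\Big(\frac{\mu^2}{k^2}\Big)^\epsilon-F_0+\epsilon F_2\Big].$$

The measure is $(1+\epsilon)(\mu^2/k^2)^\epsilon\,dk^2/k^2$, and the remaining subtraction is a pure double pole. Integration over $k>\mu$ gives the simple-pole residue

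$$r=\tfrac12(F_1-F_0)+F_2.\tag{3.9}$$

With $e=(3+\xi)(3+\xi^2)/4$, Eqs. (3.7) and (3.8) yield:

| graph | prefactor in the self-energy | $F$ | $F_0$ | $F_1$ | $F_2$ |
|---|---|---|---|---|---|
| 1. rainbow | $\rho p^2$ | $\frac{4(D-1)\Pi}{Dk^2}$ | $-10$ | $-18+6\chi-\frac34\chi^2$ | $-\frac53$ |
| 2. seagull | $-\rho m^2$ | $\frac{(D-1)\Pi}{m^2}$ | $-3e$ | $27+3\xi-e$ | $\frac18(3+\xi^2)(9-\xi)$ |
| 3. sunset, ghost mass | $\frac32\rho M^2$ or $-\frac12\rho\tau$ | $\Phi$ | $3+\xi^2$ | $4+2\xi^2-\frac32\chi^2$ | $0$ |
| 4. sunset, gluon mass | $-\frac32\rho m^2$ | $\frac{k^2\Phi}{m^2}$ | $2e$ | $-4-\frac12\chi(1-\xi^2)$ | $\frac14\chi(3+\xi^2)$ |

The residues are

$$\begin{aligned}r_1&=-\tfrac1{24}(73+54\xi+9\xi^2),& r_2&=\tfrac18(153+15\xi+15\xi^2+\xi^3),\\ r_3&=-\tfrac14(1-6\xi+\xi^2),& r_4&=-\tfrac14(15+5\xi+\xi^2+3\xi^3).\end{aligned}\tag{3.10}$$

The sunset also has the pole $\frac38\rho(3+\xi^2)p^2/\epsilon$. This follows from $\int_kB_0(k)/(k+p)^2=-p^2/4\epsilon+\text{finite}$.

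A two-loop pole $(w_pp^2+w_MM^2+w_mm^2)/\epsilon$ in the self-energy adds $4(w_p-w_M)M^2-4w_mm^2$ to $\mu\,dM^2/d\mu$, and likewise for $\tau$. The three graphs therefore contribute

$$\rho M^2\big[4r_1+\tfrac32(3+\xi^2)-6r_3\big]+\rho m^2\big[4r_2+6r_4\big],\qquad\rho\tau\big[4r_1+\tfrac32(3+\xi^2)+2r_3\big].\tag{3.11}$$

### Results

Adding the one-loop terms and (3.2), (3.6), (3.11), and setting $\rho=N$, we find

$$\begin{aligned}\gamma_\tau&=-t(3+\xi)+t^2\Big[-\frac{32}3-4\xi+\frac2N(6-3\xi-\xi^2)\Big],\\ \frac{\mu}{m^2}\frac{dM^2}{d\mu}&=-3t(1+\xi)+t^2\Big[-\frac{76+32\xi}3+\frac6N(9-\xi-2\xi^2)\Big].\end{aligned}\tag{3.12}$$

Eqs. (2.6) and (3.5) now give

$$\boxed{\begin{aligned}\gamma_{\mathcal O}&=t\Big(\frac{13}3-\xi\Big)+t^2\Big[4(3-\xi)+\frac2N(6-3\xi-\xi^2)\Big],\\ \xi\gamma_\xi&=-\frac t3(9-4\xi+3\xi^2)+t^2\Big[-\frac43(19-\xi+3\xi^2)+\frac2N(27+3\xi-9\xi^2-\xi^3)\Big],\\ \delta&=\frac{2(N-1)}{(4\pi)^2}\Big[3-\xi^2+t\Big(\frac{76}3-4\xi^2\Big)\Big].\end{aligned}}\tag{3.13}$$

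The one-loop terms are those of Ref. [7]. For $N=2$, the coefficients of $g^4/(4\pi)^4$ in $\gamma_{\mathcal O}$ and $\xi\gamma_\xi$ are

$$72-28\xi-4\xi^2,\qquad \tfrac{20}3+\tfrac{52}3\xi-52\xi^2-4\xi^3 .$$

They agree with Gracey's MAG results [6], allowing for the factor two between $\ln\mu$ and $\ln\mu^2$. No two-loop MAG result was used in deriving them. The only term that this check does not test is the published coefficient of $N^2/2-\rho$ in (3.1).

For $N\ge3$ and $\xi\ge0$, both terms of $\xi\gamma_\xi$ are negative. Thus $\xi$ has no fixed point in this range at two loops either.

## 4. Application of the LCO formalism

The LCO formalism [5] requires $\zeta$ to be a function of $g^2$ and $\xi$ that follows its own running:

$$\Big(\beta_{g^2}\frac\partial{\partial g^2}+\xi\gamma_\xi\frac\partial{\partial\xi}-2\gamma_{\mathcal O}\Big)\zeta=-\delta,\qquad\zeta=\frac{\zeta_0}{g^2}+\zeta_1+\dots\equiv\frac d{(4\pi)^2}\Big(\frac{z_0}t+z_1+\dots\Big).\tag{4.1}$$

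### The one-loop potential

Put $q=9-4\xi+3\xi^2$. The leading order of (4.1) gives the known solution $z_0=\xi+C_0q$. The choice made in Ref. [7] corresponds to $C_0=1/22$.

Denote the $t^2$ coefficients of $\gamma_{\mathcal O}$ and $\xi\gamma_\xi$ in (3.13) by $\gamma_1$ and $b_1$. The next order reads

$$qz_1'+(26-6\xi)z_1=76-12\xi^2+(68-6\gamma_1)z_0+3b_1z_0'.\tag{4.2}$$

Its right-hand side equals

$$40C_0\Big[\frac{67-60\xi-9\xi^2}{10}+\frac{81(8-\xi-\xi^2)}{5N}\Big]+(1-40C_0)\,\frac6N(3-\xi)^2(3+\xi).\tag{4.3}$$

The general solution is

$$\boxed{\;z_1=40C_0\,p(\xi)+h(\xi)\Big[C_1+\frac{6(1-40C_0)}N\int_0^\xi\frac{(3-x)^2(3+x)}{q(x)h(x)}\,dx\Big],\;}\tag{4.4}$$

where

$$p=\frac{97-42\xi-23\xi^2}{320}+\frac{9(225+54\xi-35\xi^2)}{440N},\qquad h=q\,\exp\Big(-\frac{22}{\sqrt{23}}\arctan\frac{3\xi-2}{\sqrt{23}}\Big).$$

Exactly one choice of the constants makes $z_1$ a polynomial. The operator in (4.2) maps polynomials of degree at most two among themselves, and it raises any higher degree by one. A polynomial solution therefore requires the cubic term of (4.3) to vanish. Since $h$ is not a polynomial, we obtain, for every finite $N$,

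$$C_0=\tfrac1{40},\qquad C_1=0,\qquad z_0=\tfrac3{40}(3+12\xi+\xi^2),\qquad z_1=p.\tag{4.5}$$

This $z_0$ is positive for $\xi\ge0$, as the tree-level potential requires.

In terms of $m_X^2=g\sigma/\zeta_0$, the potential of the Hubbard-Stratonovich field found in Ref. [7] is

$$V=\frac{d\,m_X^4}{32\pi^2}\Big[\frac{z_0}t-z_1+\frac32\Big(\ln\frac{m_X^2}{\mu^2}-\frac56\Big)-\frac{\xi^2}2\Big(\ln\frac{\xi m_X^2}{\mu^2}-\frac32\Big)\Big].\tag{4.6}$$

Eq. (4.4) supplies its missing coefficient. Because $\xi$ runs through zero, the reduction condition $\xi=0$ can be imposed at one scale only, and we choose $\mu=m_X$. The nontrivial minimum then obeys $z_0/t=z_1+\frac12$ and has $V=-3d\,m_X^4/128\pi^2$. With the choice (4.5) and one-loop running,

$$t(m_X)=\frac{792N}{2827N+16200},\qquad \ln\frac{m_X^2}{\Lambda^2}=\frac{257}{264}+\frac{675}{121N}.\tag{4.7}$$

For $SU(3)$ this is $t\approx0.096$ and $m_X\approx4.1\,\Lambda$. These numbers depend on the prescription (4.5), since $z_1(0)$ can be given any value by changing $C_1$.

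### An all-order solution at large $N$

For $C_0=0$, the source (4.3) vanishes as $N\to\infty$. We now show that this persists at every loop order. The argument uses the large-$N$ factorization familiar from double-trace couplings [17].

By (1.1), every quartic vertex of coset fields is a sum of products of two $U(N-1)$ singlet bilinears, with coefficients of order $t/N$. Each product can be drawn as the exchange of a singlet line, and $V^\gamma$ is a singlet line of the same order. The coset fields are in the fundamental representation. Hence, at fixed $t$, the leading graphs are trees of singlet lines. Each node of the tree is a single coset line, open or closed, dressed with planar $SU(N-1)$ gluons.

In the vacuum energy and the ghost self-energy, these singlet lines carry no momentum. Lorentz invariance then removes $V^\gamma$ and the mixed $X\omega$ bilinears. Every remaining quartic vertex with ghost legs separates the graph, with no Lorentz index contracted across it. The graph is therefore factorized, unless one side of the vertex consists only of the two external legs. Simple poles thus have only the following origins.

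1. In the vacuum energy, they come from graphs without coset ghosts, or from a single dressed ghost loop. These have the form (3.5) to all orders, with some series $U(t,\xi)$ and $v(t)$. The same $v$ applies to both ghost masses because $\mathcal M$ commutes with $H$.

2. In the self-energy, they come from the dressed open ghost line. This gives $\gamma_s(t)\mathcal M$, with the same $\gamma_s$ for both masses.

3. They also come from tadpoles attached directly to the external legs, which are mass derivatives of the graphs in item 1. The $X$ tadpoles give (3.6), and the ghost tadpoles give $v\,\Lambda\!\cdot\!\mathcal M/(4\pi)^2=\pm t\xi v\,\mathcal M$.

To all orders in $t$, at leading order in $1/N$, we conclude that

$$\mu\frac{dM^2}{d\mu}=(\gamma_s+t\xi v)M^2-tUm^2,\qquad\gamma_\tau=\gamma_s-t\xi v,\qquad\delta=\frac d{(4\pi)^2}(U-2\xi^2v).\tag{4.8}$$

In the running of $M^2/\tau$, the series $\gamma_s$ cancels and the other two combine into $\delta$:

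$$\mu\frac d{d\mu}\frac{M^2}\tau=-t\,(U-2\xi^2v)\,\frac J\tau .$$

By (2.6), $J\tau/g^2$ is RG invariant. Multiplying by $(d/N)J\tau/g^2$ gives

$$\mu\frac d{d\mu}\Big(\frac dN\frac{\xi J^2}{g^2}\Big)=-\delta J^2 .$$

This is the LCO equation. Hence

$$\boxed{\;\zeta=\frac{2(N-1)}N\,\frac\xi{g^2}\;}\tag{4.9}$$

**solves it to all loop orders at leading order in $1/N$.** Every other solution differs from (4.9) by a solution of the homogeneous equation.

The explicit results (3.12) and (3.13) have the form (4.8), with $\gamma_s=-3t-\frac{32}3t^2$ and with $U$, $v$ as in (3.5). At finite $N$, the first correction to (4.9) is given by (4.4) with $C_0=0$.

## 5. Summary and conclusion

We have shown that the minimal option is renormalizable to all orders for arbitrary residual gauge parameters, and that its gluon-ghost operator renormalizes multiplicatively. The identity $Z_JZ_\tau=Z_g^2$ reduces the calculation of $\gamma_{\mathcal O}$ and $\gamma_\xi$ to the ghost self-energy. This allowed us to obtain both functions and the vacuum divergence at two loops for every $N$, and hence the LCO coefficient $\zeta_1$ in closed form. In general, the $n$-loop LCO coefficient requires an $(n+1)$-loop calculation. At large $N$ this is unnecessary, because (4.9) is an exact solution.

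These are perturbative results, and they do not prove that the condensate exists. Since $\xi$ has no fixed point, the LCO equation leaves an integration constant at each order. Polynomiality in $\xi$ selects the first two uniquely and leads to a minimum of negative energy at small coupling. We have not derived this criterion from a physical principle, nor shown that it can be maintained at higher orders. Finding such a principle is necessary before (4.7) can be regarded as a prediction for the coset gluon mass.
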